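\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\nb}{\boldsymbol{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Reduced Density Matrix Functional Theory for Bosons:\\ The Bose-Einstein Force Beyond the Condensed Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gradient of the Bogoliubov functional diverges near complete Bose-Einstein condensation. We prove that the gradient of the \emph{exact} functional of the homogeneous Bose-Hubbard model obeys an explicit lower bound of the same form on its entire domain, at every filling above two. The bound does not depend on the size or dimension of the lattice, assumes no condensate, and is asymptotically optimal at large filling. It keeps all momentum occupation numbers away from zero in the thermodynamic limit, at every coupling. We obtain size-independent bounds also for extended interactions, excited states and nonhomogeneous systems, and show that the force can be absent at fillings up to one half.
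\end{abstract}

\section{Introduction}

The wave function of an interacting many-body system has far too many coefficients to be computed, and most of them are never needed. Functional theories therefore work with a reduced variable. In density functional theory this is the particle density \cite{HK}, and in reduced density matrix functional theory (RDMFT) it is the one-particle reduced density matrix (1RDM) $\gamma$ \cite{Gilbert,Levy,Valone}. The second choice suits bosons well, since Bose-Einstein condensation (BEC) is a property of the spectrum of $\gamma$ \cite{PO}. All difficulties are then contained in a universal interaction functional $\F$, whose exact properties are the main guide for constructing approximations.

One such property is the BEC force. It was observed for the Bose-Hubbard dimer in Ref.~\cite{BR} and derived for homogeneous condensates by Liebert and Schilling \cite{LS,Thesis}. They calculated $\F$ within Bogoliubov theory and found that its gradient diverges like $n_p^{-1/2}$ when a momentum occupation number $n_p$ tends to zero. They concluded that occupation numbers of interacting bosons do not vanish, and conjectured that this remains true for generic nonhomogeneous systems and outside the regime of BEC.

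Two later works address the exact functional. Maci\k{a}\.zek \cite{Mac} established the divergence at complete condensation for generic pair interactions, using a trial state with at most two non-condensed bosons. Wang and Schilling \cite{WS} extended the force to arbitrary boundary points for translationally invariant lattices in a sector of fixed total momentum, and gave a closed expression for it. Both describe the approach to the boundary at fixed system size. To our knowledge, no lower bound on the force is known which holds at a finite distance from the boundary and is uniform in the system size. Without such a bound, occupation numbers could still tend to zero in the thermodynamic limit. The Pitaevskii-Stringari inequality \cite{PS,Str} does bound $n_p$ from below in that limit, but it requires a condensate and is informative at small momenta. A recent preprint \cite{OAI} obtains Bogoliubov's momentum distribution for hard spheres, asymptotically in the dilute limit.

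The goal of this work is to provide the missing bound. Consider the Bose-Hubbard model with repulsion $U>0$ and filling $\rho>2$ on any periodic lattice, with any dispersion relation of bandwidth $\Lambda$. We show that every ground state satisfies, for all momenta $p$,
\begin{equation}\label{intro}
n_p\;\geq\;\frac{(\rho-2)^3}{\rho\,(\rho+10)^2}\,\left(\frac{U\rho}{2(\Lambda+U\rho)}\right)^{2}.
\end{equation}
This holds in superfluids, in Mott insulators and in one dimension. It follows from the sharper Eq.~\eqref{key1}, which for ordinary hopping says that Bogoliubov's momentum distribution, with explicit corrections of order $1/\rho$ to its parameters, is a rigorous lower bound.

Our tools are the frequency moments of the one-particle spectral function. For the Bose-Hubbard model they were derived up to third order by Freericks \emph{et al.} \cite{Fre}, and related sum rules were used by Stringari \cite{Str}. Matching four moments by two poles is an old approximation \cite{Roth}. Bounding a mass by polynomials is the classical Chebyshev-Markov method \cite{KS}, which has also been applied to entanglement negativity \cite{Car}. What we add is that the two-pole value bounds a bosonic occupation number from below, that the functional itself determines when this bound is positive, and size-independent estimates of the third moment.

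In Sec.~\ref{sec:found} we introduce the setting. In Sec.~\ref{sec:bound} we derive a general inequality for occupation numbers, which yields the exact BEC force in Sec.~\ref{sec:force}. Sec.~\ref{sec:ext} treats extended interactions, excited states and nonhomogeneous systems. The longer calculations are given in the appendices.

\section{Foundations}\label{sec:found}

\subsection{Lattice bosons and the universal functional}

We consider $N$ bosons on a periodic lattice of any dimension with $L$ sites. The Hamiltonian is $H=T+W$ with
\begin{equation}
T=\sum_{j,k}h_{jk}\,a_j^\dagger a_k\,,\qquad
W=\frac U2\sum_{j,k}w_{jk}\,a_j^\dagger a_k^\dagger a_ka_j\,,\qquad U>0\,.
\end{equation}
Here $h$ is Hermitian, $w_{jk}=w_{j-k}=w_{k-j}\geq0$ and $\sum_kw_{jk}=1$. The Bose-Hubbard model has $w_{jk}=\delta_{jk}$. We write
\begin{equation}
\nu_j=a_j^\dagger a_j\,,\qquad \rho=N/L\,,\qquad g=U\rho\,,\qquad J=\max_j\sum_k|h_{jk}|\,.
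\end{equation}
We call the hopping \emph{ordinary} if $h_{jk}$ is real and non-positive for $j\neq k$ and the hopping graph is connected. By the Perron-Frobenius theorem the ground state is then unique, and its amplitudes in the site occupation basis are positive.

Except in Sec.~\ref{sec:inhom}, the system is homogeneous. Then $T=\sum_p\eps_pa_p^\dagger a_p$ with $a_p=L^{-1/2}\sum_je^{-ipj}a_j$. We shift the dispersion such that $\min_p\eps_p=0$, and denote its maximum by $\Lambda\leq J$ and its mean by $\bar\eps$. The ensemble functional is
\begin{equation}
\F(\nb)=\min_{\Gamma\mapsto\nb}\Tr[W\Gamma]\,,\qquad n_p=\Tr[a_p^\dagger a_p\Gamma]\,,
\end{equation}
where $\Gamma$ runs over all $N$-boson density operators. It is convex on the simplex $\triangle=\{n_p\geq0,\ \sum_pn_p=N\}$. By the variational principle, $-\boldsymbol{\eps}$ is a subgradient of $\F$ at $\nb$ if and only if $\nb$ belongs to an ensemble of ground states of $T+W$, and in that case $\av W=\F(\nb)$. The bandwidth $\Lambda$ is thus the difference between the largest and the smallest component of the gradient of $\F$.

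Averaging a state over translations changes neither $\nb$ nor $\av W$. In homogeneous systems we therefore always take $\Gamma$ translationally invariant. Using a condensate in a mode with $\eps_p=0$ as a trial state, we find for the ground state energy
\begin{equation}\label{trial}
E_N\leq \tfrac12UL\rho^2\,.
\end{equation}

\subsection{Recap of the Bogoliubov functional}

For the Bose-Hubbard interaction, the functional of Refs.~\cite{LS,Thesis} reads, up to a constant, $\F_B=g\sum_{p\neq0}\big[n_p-\sqrt{n_p(n_p+1)}\big]$. Its gradient is
\begin{equation}\label{bog}
-\frac{\partial\F_B}{\partial n_p}=g\,\Phi(n_p)-g\,,\qquad
\Phi(n)\equiv\frac{2n+1}{2\sqrt{n(n+1)}}\geq\frac1{2\sqrt n}\,.
\end{equation}
Equating this with $\eps_p$ gives Bogoliubov's momentum distribution
\begin{equation}\label{bogn}
n_p=\frac12\left(\frac{\eps_p+g}{\sqrt{(\eps_p+g)^2-g^2}}-1\right).
\end{equation}

\subsection{Spectral weights and their moments}

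Let $\Gamma$ be a mixture of $N$-boson eigenstates with energies in $[E_N,E_N+\delta]$. Unless stated otherwise, $\delta=0$. We set $\mu_M=E_M-E_{M-1}$ and $\Lv X=[X,H]$. For operators $X,Y$ which remove one boson we define the Hermitian form $(X|Y)=\av{[X,Y^\dagger]}$. Since $[\Gamma,H]=0$, we have $(\Lv X|Y)=(X|\Lv Y)$.

Inserting eigenstates with $N\pm1$ bosons gives, for every polynomial $P$,
\begin{equation}\label{spec}
\av{(P(\Lv)X)X^\dagger}=\int P\,d\sigma^+\,,\qquad \av{X^\dagger P(\Lv)X}=\int P\,d\sigma^-\,,
\end{equation}
with positive measures $\sigma^\pm$ depending on $X$. The measure $\sigma^+$ is supported on addition energies $\omega\geq\mu_{N+1}-\delta$, and $\sigma^-$ on removal energies $\omega\leq\mu_N+\delta$. In particular,
\begin{equation}\label{ph}
\av{X^\dagger[X,H]}\leq(\mu_N+\delta)\av{X^\dagger X}\,,\qquad
\av{[X,H]X^\dagger}\geq(\mu_{N+1}-\delta)\av{XX^\dagger}\,.
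\end{equation}

\section{Exact lower bound on occupation numbers}\label{sec:bound}

This section applies to any bosonic Hamiltonian which conserves the particle number. Let $a$ annihilate a boson in a normalized orbital, and take $X=a$ in Eq.~\eqref{spec}. The occupation number $n=\av{a^\dagger a}$ is the total mass of $\sigma^-$. The moments
\begin{equation}
m_k(\omega_0)\equiv\big((\Lv-\omega_0)^ka\,\big|\,a\big)=\int(\omega-\omega_0)^k\,d(\sigma^+-\sigma^-)
\end{equation}
are expectation values of nested commutators, and $m_0=1$.

Choose $\omega_0$ and $s>0$ such that
\begin{equation}\label{supp}
\omega_0-2s\leq\mu_{N+1}-\delta\,,\qquad \omega_0+2s\geq\mu_N+\delta\,.
\end{equation}
With $u=(\omega-\omega_0)/s$, consider the cubic polynomial
\begin{equation}
P=\tfrac12-\tfrac34u+\tfrac14u^3=\tfrac14(u-1)^2(u+2)=1-\tfrac14(u+1)^2(2-u)\,.
\end{equation}
By Eq.~\eqref{supp}, $P\geq0$ on the support of $\sigma^+$ and $P\leq1$ on the support of $\sigma^-$. Hence $\int P\,d(\sigma^+-\sigma^-)\geq-n$, that is,
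\begin{equation}\label{cubic}
n\geq-\frac12+\frac{3m_1(\omega_0)}{4s}-\frac{m_3(\omega_0)}{4s^3}\,.
\end{equation}

Next, let $\omega_1=m_1(0)$ be the mean frequency. A positive measure has a non-negative variance, so a negative variance forces $\sigma^-\neq0$. To quantify this, suppose that
\begin{equation}\label{hyp}
\Delta^2\equiv-m_2(\omega_1)>0\,,\qquad m_3(\omega_1)\leq2A\Delta^2\quad\text{for some }A>\Delta\,,
\end{equation}
and that Eq.~\eqref{supp} holds for $\omega_0=\omega_1-A$ and $s=\sqrt{A^2-\Delta^2}$. Then $m_1(\omega_0)=A$ and
\begin{equation}
m_3(\omega_0)=m_3(\omega_1)-3A\Delta^2+A^3\leq As^2\,.
\end{equation}
Eq.~\eqref{cubic} therefore yields
\begin{equation}\label{twopole}
n\geq\frac12\left(\frac{A}{\sqrt{A^2-\Delta^2}}-1\right)\geq\frac{\Delta^2}{4A^2}\,.
\end{equation}
The first inequality is equivalent to $A\geq\Delta\,\Phi(n)$. In Bogoliubov theory $A=\eps_p+g$ and $\Delta=g$, and it becomes the equality \eqref{bogn}.

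\section{Bose-Einstein force}\label{sec:force}

We now specialize to ground states of the homogeneous Bose-Hubbard model. We first calculate $\Delta$ and $A$, then derive the force, and finally discuss how far the result can be improved.

\subsection{Calculation of the moments}

Let $X_j=(\nu_j-2\rho)a_j$, with Fourier transform $X_p$. From $[a_j,W]=U\nu_ja_j$ we obtain
\begin{equation}
\Lv a_p=(\eps_p+2g)\,a_p+UX_p\,,
\end{equation}
and the commutators
\begin{equation}
[X_j,a_k^\dagger]=2\delta_{jk}(\nu_j-\rho)\,,\qquad
[X_j,X_k^\dagger]=\delta_{jk}\big(3\nu_j^2-\nu_j-8\rho\nu_j+4\rho^2\big)\,.
\end{equation}
Thus $(X_p|a_p)=0$ and $\omega_1=\eps_p+2g$. With the on-site variance $v=\av{(\nu_j-\rho)^2}$, the second moment is $m_2(\omega_1)=U^2(X_p|X_p)=-U^2\kappa$, where
\begin{equation}\label{kappa}
\kappa\equiv\rho^2+\rho-3v=4\rho^2-2\rho-\frac{6\F(\nb)}{UL}\,.
\end{equation}
The sign of the variance is therefore determined by the value of the functional alone. Eq.~\eqref{trial} gives $v\leq\rho$, and hence
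\begin{equation}\label{kappa2}
\kappa\geq\rho(\rho-2)\,.
\end{equation}

From now on we assume $\kappa>0$, which implies $\rho>1/2$. The third moment is
\begin{equation}
m_3(\omega_1)=U^2\big(M_p+\omega_1\kappa\big)\,,\qquad M_p\equiv(\Lv X_p|X_p)\,.
\end{equation}
Let $\tilde\eps_p=\eps_p$ for ordinary hopping and $\tilde\eps_p=\Lambda$ otherwise. In Appendices \ref{app:mu} and \ref{app:third} we prove
\begin{equation}\label{Mp}
M_p\leq\tilde\eps_p\,\kappa+24(\Lambda+g)\rho\,,\qquad
\mu_N\leq g+U+\Lambda/\rho\,,\qquad \mu_{N+1}\geq g-U\,.
\end{equation}

\subsection{General results}

Define
\begin{equation}\label{Ap}
A_p=\frac{\eps_p+\tilde\eps_p}2+g+\frac{12\rho}{\kappa}(\Lambda+g)\,.
\end{equation}
By Eq.~\eqref{Mp}, $m_3(\omega_1)\leq2A_p\Delta^2$ with $\Delta=U\sqrt\kappa$. It remains to check $A_p>\Delta$ and Eq.~\eqref{supp}. Since $\kappa\leq\rho^2+\rho\leq3\rho^2$, we have
\begin{equation}
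\Delta\leq g+U/2\,,\qquad A_p\geq\eps_p+g+4U+4\Lambda/\rho\,.
\end{equation}
In particular $A_p>\Delta$, and $s\geq A_p-\Delta\geq A_p-g-U/2$. With $\omega_0=\eps_p+2g-A_p$ it follows that
\begin{equation}
\omega_0\leq g-4U\leq\mu_{N+1}\,,\qquad \omega_0+2s\geq A_p-U\geq\mu_N\,.
\end{equation}
Hence Eq.~\eqref{twopole} applies. This proves our first key result: \emph{for every lattice, every dispersion and every $U>0$, each ground state with $\kappa>0$ satisfies}
\begin{equation}\label{key1}
\boxed{\;n_p\geq\frac12\left(\frac{A_p}{\sqrt{A_p^2-U^2\kappa}}-1\right)\quad\text{for all }p\,.\;}
\end{equation}

For $\rho>2$ the condition $\kappa>0$ holds automatically. The right side of Eq.~\eqref{key1} increases with $\kappa$, so we may replace $\kappa$ by $\rho(\rho-2)$. Together with the second inequality in Eq.~\eqref{twopole} this gives Eq.~\eqref{intro}. For ordinary hopping we obtain exactly Bogoliubov's formula \eqref{bogn} as a lower bound, after the replacements
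\begin{equation}
\eps_p+g\;\to\;\eps_p+g+\frac{12(\Lambda+g)}{\rho-2}\,,\qquad g^2\;\to\;g^2\Big(1-\frac2\rho\Big)\,.
\end{equation}
No quantity in these bounds depends on $L$.

To translate Eq.~\eqref{key1} into a statement about the functional, we write it as $A_p\geq U\sqrt\kappa\,\Phi(n_p)$ and use $A_p\leq(\Lambda+g)(1+12\rho/\kappa)$. This is our second key result: \emph{for $\rho>2$, at every $\nb\in\triangle$ and for every subgradient $-\boldsymbol{\eps}$ of the exact functional at $\nb$,}
\begin{equation}\label{key2}
\boxed{\;\max_q\eps_q-\min_q\eps_q\;\geq\;\theta\,g\,\Phi\big(\min_pn_p\big)-g\,,\qquad
\theta=\frac{\rho-2}{\rho+10}\sqrt{1-\frac2\rho}\;.\;}
\end{equation}
Up to the factor $\theta$, the right side is the Bogoliubov force \eqref{bog}. For $\rho\leq2$ the same inequality holds with $\theta=\kappa^{3/2}/[\rho(\kappa+12\rho)]$ at all points with $\F(\nb)<UL(2\rho^2-\rho)/3$.

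For $\rho>2$ the gradient thus diverges at least like $(\min_pn_p)^{-1/2}$ on approaching any boundary point of $\triangle$, with a prefactor independent of the system size. Boundary points have no subgradient, while every relative interior point has one \cite[Theorem 23.4]{Rock}. Consequently, $\nb$ belongs to a ground state ensemble if and only if all $n_p$ are positive. Moreover, a convex function without a subgradient at a point of its domain has derivative $-\infty$ there in every direction towards the relative interior \cite[Theorem 23.3]{Rock}. The force is therefore repulsive on the entire boundary.

\subsection{Examples}\label{sec:examples}

\subsubsection*{Weak coupling}

Take ordinary hopping and let $U\to0$ at fixed $N$ and $L$. First-order perturbation theory gives $n_p\simeq(1-1/N)\,g^2/4\eps_p^2$ for $p\neq0$. At the top of the band, $g\,\Phi(n_p)-g$ then tends to $\Lambda/\sqrt{1-1/N}$. Hence Eq.~\eqref{key2} cannot hold with any $\theta\geq1$. Since $\theta=1-O(1/\rho)$, its prefactor is asymptotically optimal.

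\subsubsection*{Strong coupling}

Let $x$ be the fractional part of $\rho$. A site occupation state with entries $\lfloor\rho\rfloor$ and $\lceil\rho\rceil$ has kinetic energy $N\bar\eps$. Using it as a trial state gives $v\leq x(1-x)+2\rho\bar\eps/U$, that is,
\begin{equation}
\kappa\geq\rho^2+\rho-3x(1-x)-6\rho\bar\eps/U\,.
\end{equation}
The sum of the first three terms is positive exactly for $\rho>1/2$. At strong coupling, Eq.~\eqref{key1} therefore gives a size-independent bound at every filling above one half. At unit filling it does so for $U>3\bar\eps$.

\subsubsection*{Absence of the force at low filling}

The filling one half cannot be lowered. Let $N\leq L/2$, number the sites arbitrarily, and choose $\eps_{p=0}=\Lambda>0$ and $\eps_p=0$ otherwise. As for other flat bands \cite{MM}, non-overlapping localized orbitals give an exact ground state,
\begin{equation}
|\Psi\rangle\propto\prod_{i=1}^N\big(a_{2i-1}^\dagger-a_{2i}^\dagger\big)|0\rangle\,,\qquad T|\Psi\rangle=W|\Psi\rangle=0\,.
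\end{equation}
It has $n_{p=0}=0$ for every $U>0$. The functional attains its global minimum at this boundary point, so there is no repulsive force. Some hypothesis is thus necessary for the non-vanishing of occupation numbers, even for the Bose-Hubbard interaction.

\section{Further applications}\label{sec:ext}

Here and in the appendices, $c$ and $C$ denote positive universal constants whose values may change from line to line.

\subsection{Extended interactions and excited states}\label{sec:general}

Let $w$ have Fourier coefficients $\hat w_q\geq\alpha>0$, so that $\alpha\leq w_0\leq1$. Assume $\rho\geq400\,\alpha^{-4}$, allow excitation energies up to $\delta\leq UN$, and set $K=g+J+\delta$. In Appendix \ref{app:general} we show that, for every momentum,
\begin{equation}\label{genmom}
\tfrac12\alpha^2g^2\leq\Delta^2\leq2g^2\,,\qquad m_3(\omega_1)\leq CKg^2/\alpha\,,\qquad 0\leq\omega_1\leq J+2g\,.
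\end{equation}
Appendix \ref{app:mu} gives $\mu_{N+1}\geq0$ and $\mu_N+\delta\leq2K$. Now choose $A=CK/\alpha^3$ with $C$ so large that Eq.~\eqref{hyp} holds and $A\geq3K\geq2\Delta$. Then $2s\geq\sqrt3A$, and
\begin{equation}
\omega_0\leq J+2g-A\leq-\delta\,,\qquad \omega_0+2s\geq(\sqrt3-1)A\geq2K\,.
\end{equation}
Hence Eq.~\eqref{supp} is satisfied, and Eq.~\eqref{twopole} yields
\begin{equation}\label{key3}
\boxed{\;n_p\geq c\,\alpha^8\left(\frac{g}{g+J+\delta}\right)^2\quad\text{for all }p\,.\;}
\end{equation}
This holds for every eigenstate with excitation energy at most $\delta$. It therefore also holds for the minimizers of the $\boldsymbol{\omega}$-ensemble theory for excited states \cite{GOK,Thesis} with any number of weights, provided that the targeted states lie in this energy window.

\subsection{Nonhomogeneous systems}\label{sec:inhom}

We return to the on-site interaction and drop translational invariance. The 1RDM is $\gamma_{jk}=\av{a_k^\dagger a_j}$.

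First let the hopping be ordinary, with arbitrary site potentials $h_{jj}$, and let $N\geq2$. The ground state $|\Psi\rangle$ is real, and so is $\gamma$. If $\gamma$ had a kernel, there would be a real vector $f\neq0$ such that $a_f=\sum_jf_ja_j$ annihilates $|\Psi\rangle$. Since $|\Psi\rangle$ is an eigenstate, this would imply
\begin{equation}
0=[a_f,[a_f,H]]\,|\Psi\rangle=U\sum_jf_j^2\,a_j^2|\Psi\rangle\,.
\end{equation}
This is impossible, because all amplitudes of $|\Psi\rangle$ are positive. Thus \emph{no natural occupation number vanishes, at any filling and any coupling}, as anticipated in Ref.~\cite{Thesis}.

This argument gives no size-independent bound. To obtain one, let $h$ now be an arbitrary Hermitian matrix, which may include disorder and magnetic fields. Set $K=J+U$ and assume that $\eta\equiv K/g$ is smaller than a suitable universal constant. Let $m_k$ be the matrix with entries $((\Lv-g)^ka_j|a_l)$. In Appendix \ref{app:inhom} we prove, for every ground state,
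\begin{equation}\label{inhmom}
m_1\geq g/2\,,\qquad m_3\leq C_1Kg^2\,,\qquad \mu_N\leq g+3K\,,\qquad\mu_{N+1}\geq g-K\,,
\end{equation}
with a universal $C_1\geq2$. The choice $\omega_0=g$ and $s=\sqrt{2C_1Kg}$ satisfies Eq.~\eqref{supp}. Applying Eq.~\eqref{cubic} to every orbital gives $\gamma\geq g/4s-1/2$. For small $\eta$, the smallest natural occupation number therefore obeys
\begin{equation}\label{key4}
\boxed{\;\lambda_{\min}(\gamma)\geq c\,\sqrt{\frac{U\rho}{J+U}}\,,\;}
\end{equation}
uniformly in the lattice. For $U\lesssim J$ this is the order of magnitude which Eq.~\eqref{bogn} predicts at the top of the band.

\section{Summary and Conclusion}

We have shown that the BEC force does not rely on condensation. For the homogeneous Bose-Hubbard model, the variance of the one-particle spectral function is fixed by the value of the universal functional and is negative at every filling above two. A cubic polynomial turns this sign into the bound \eqref{key1} on all occupation numbers, and into the bound \eqref{key2} on the gradient of the exact functional. Both have the Bogoliubov form and survive the thermodynamic limit. Eq.~\eqref{key2} is also a condition against which approximate functionals can be tested on their whole domain. Eqs.~\eqref{key3} and \eqref{key4} extend the bounds to other interactions, excited states and nonhomogeneous systems at large filling.

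Several questions remain open. For arbitrary dispersions, the force is present for $\rho>2$ and can be absent for $\rho\leq1/2$. In between, we have established it only where $\kappa>0$, which includes strong coupling. For ordinary hopping at low filling we have proved that occupation numbers are positive, but not that they are uniformly so. Finally, all our results concern lattices, and do not cover the continuous gases of Ref.~\cite{Thesis}.

\appendix

\section{Chemical potentials and on-site fluctuations}\label{app:mu}

We sum the first inequality of Eq.~\eqref{ph} over $X=a_j$ in an $M$-boson ground state, and the second one in an $(M-1)$-boson ground state. With $\rho'=(M-1)/L$ this gives
\begin{align}
M\mu_M&\geq\av{T+2W}_M\,,\label{mulow}\\
L(\rho'+1)\,\mu_M&\leq\av{T+2W}_{M-1}+\Tr\,h+U(1+w_0)L\rho'\,.\label{muup}
\end{align}
In the homogeneous case $T\geq0$. Eq.~\eqref{mulow} then gives $\mu_{N+1}\geq0$. For the on-site interaction, $2W\geq UM(M/L-1)$ improves this to $\mu_{N+1}\geq g-U$. In Eq.~\eqref{muup} with $M=N$ we use $\av{T+2W}\leq2E_{N-1}\leq UL\rho'^2$ and $\rho'\leq\rho\leq\rho'+1$, and find
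\begin{equation}
\mu_N\leq\frac{U\rho'^2+2U\rho'+\Lambda}{\rho'+1}\leq g+U+\frac\Lambda\rho\,.
\end{equation}

Next we bound the third moment of $\nu_j$. Let $b_j=[a_j,T]=\sum_kh_{jk}a_k$ and $b_j'=b_j-h_{jj}a_j$, and define
\begin{equation}
\rho_j=\av{\nu_j}\,,\quad d_j=\av{\nu_j(\nu_j-1)}\,,\quad y_j=\av{\nu_j(\nu_j-1)^2}\,,\quad R_j=\re\av{a_j^{\dagger2}a_jb_j}\,.
\end{equation}
We apply the first inequality of Eq.~\eqref{ph} to $X=\sqrt{\nu_j}\,a_j$, for which $\av{X^\dagger X}=d_j$. Since $w\geq0$, the interaction contributes at least $Uw_0y_j$. The hopping contributes
\begin{equation}
\re\av{X^\dagger[X,T]}=R_j+\tfrac12\av{a_j^\dagger[\sqrt{\nu_j},[\sqrt{\nu_j},T]]a_j}=R_j+\re\av{b_j'^\dagger\,\beta(\nu_j)\,a_j}\,,
\end{equation}
where $\beta(\nu)=\nu(\sqrt\nu-\sqrt{\nu-1})^2$ and $\beta(0)=0$. As $0\leq\beta\leq1$, the Cauchy-Schwarz inequality yields
\begin{equation}\label{ybound}
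Uw_0\,y_j\leq(\mu_N+\delta)\,d_j-R_j+\sqrt{\rho_j\av{b_j'^\dagger b_j'}}\,.
\end{equation}
The last term is at most $J\max_k\rho_k$. In the homogeneous case it is also at most $\Lambda\rho$, because $\av{b_j'^\dagger b_j'}=L^{-1}\sum_q(\eps_q-\bar\eps)^2n_q$.

We will also use that, by the Cauchy-Schwarz and H\"older inequalities, every normal-ordered monomial of degree $k$ in both the creation and the annihilation operators satisfies
\begin{equation}\label{holder}
\big|\av{a_{i_1}^\dagger\cdots a_{i_k}^\dagger a_{l_1}\cdots a_{l_k}}\big|\leq\max_j\av{\nu_j^k}\,.
\end{equation}

\section{Third moment for the Bose-Hubbard model}\label{app:third}

\subsubsection*{Exact expression}

Let $X_l=(\nu_l-\lambda)a_l$ with a real constant $\lambda$. Then $[X_l,T]=2\nu_lb_l-b_l^\dagger a_l^2-\lambda b_l$. For any Hermitian $h$, Wick's theorem gives
\begin{align}
[\nu_lb_l,\,a_m^{\dagger2}a_m]&=\delta_{lm}\,a_l^{\dagger2}a_lb_l+2h_{lm}\nu_l\nu_m\,,\\
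[b_l^\dagger a_l^2,\,a_m^{\dagger2}a_m]&=\delta_{lm}\big(4b_l^\dagger a_l^\dagger a_l^2+2b_l^\dagger a_l\big)-h_{ml}\,a_m^{\dagger2}a_l^2\,.
\end{align}
Adding the terms containing $\lambda$, we obtain
\begin{equation}\label{dc}
\begin{split}
[[X_l,T],X_m^\dagger]={}&\delta_{lm}\Big(2a_l^{\dagger2}a_lb_l-4b_l^\dagger a_l^\dagger a_l^2-2b_l^\dagger a_l-2\lambda(a_l^\dagger b_l-b_l^\dagger a_l)\Big)\\
&+h_{lm}(2\nu_l-\lambda)(2\nu_m-\lambda)+h_{ml}\,a_m^{\dagger2}a_l^2\,.
\end{split}
\end{equation}
We now take $\lambda=2\rho$ and a homogeneous ground state, and drop site indices on expectation values. Let $\tau=\av T/L$, $Z_j=(\nu_j-\rho)a_j$ and
\begin{equation}
z=\av{Z_j^\dagger Z_j}=y-2\rho d+\rho^3\,,\qquad R'=\re\av{Z_j^\dagger b_j}=R-\rho\tau\,.
\end{equation}
Since $[X_j,W]=U\nu_jX_j$ and $d=\rho^2-\rho+v$, the interaction contributes to $M_p$
\begin{equation}
\begin{split}
M^W&=U\av{\nu(\nu+1)(\nu-2\rho)^2-\nu(\nu-1)(\nu-1-2\rho)^2}\\
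&=U\big[4y+(5-12\rho)d+2\rho(2\rho-1)^2\big]=U\big[4z+\rho^2-3\rho+(5-4\rho)v\big]\,.
\end{split}
\end{equation}
As $M_p$ is real, Eq.~\eqref{dc} gives
\begin{equation}\label{Mexact}
M_p=M^W+4D_p+\Pi_p-2R-2\tau\,,
\end{equation}
where
\begin{equation}
D_p=\frac1L\sum_{l,m}e^{-ip(l-m)}h_{lm}\av{(\nu_l-\rho)(\nu_m-\rho)}\,,\qquad
\Pi_p=\frac1L\sum_{l,m}e^{-ip(l-m)}h_{ml}\av{a_m^{\dagger2}a_l^2}\,.
\end{equation}

\subsubsection*{Arbitrary dispersions}

Eq.~\eqref{trial} reads $\tau+Uv/2\leq g/2$. Hence
\begin{equation}
v\leq\rho\,,\qquad \tau\leq g/2\,,\qquad d\leq\rho^2\,,\qquad d=\kappa-2\rho+4v\leq\kappa+2\rho\,.
\end{equation}
From $0\leq v\leq\rho$ and $\rho\geq1/2$ it follows that $M^W\leq4Uz+g\rho$. Since $0\leq h\leq\Lambda$, any operators $O_l$ satisfy $0\leq\sum_{l,m}h_{lm}\av{O_l^\dagger O_m}\leq\Lambda\sum_l\av{O_l^\dagger O_l}$. This gives $D_p\leq\Lambda\rho$ and $\Pi_p\leq\Lambda d$. The Cauchy-Schwarz inequality for the same positive form gives
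\begin{equation}
|R'|\leq\sqrt{\Lambda z\tau}\leq\sqrt{Uz\,\Lambda\rho/2}\leq Uz/4+\Lambda\rho/2\,.
\end{equation}
Inserting the bound on $\mu_N$ into Eq.~\eqref{ybound}, we find
\begin{equation}
Uz\leq(U+\Lambda/\rho)\,d+g(\rho^2-d)+\Lambda\rho-R\leq2g\rho+2\Lambda\rho+|R'|\,.
\end{equation}
The last two inequalities imply $\tfrac34Uz\leq2g\rho+\tfrac52\Lambda\rho$, and therefore
\begin{equation}\label{zR}
4Uz+2|R'|\leq12g\rho+16\Lambda\rho\,.
\end{equation}
With $-2R\leq2|R'|$, Eq.~\eqref{Mexact} becomes $M_p\leq\Lambda\kappa+13g\rho+22\Lambda\rho$. This proves Eq.~\eqref{Mp} for $\tilde\eps_p=\Lambda$.

\subsubsection*{Ordinary hopping}

Write $h_{jk}=-t_{j-k}$ for $j\neq k$, so that $t_r\geq0$, $\eps_p=\sum_rt_r(1-\cos pr)$ and $\bar\eps=\sum_rt_r$. The function $G(r)=\av{a_r^{\dagger2}a_0^2}$ is real, even and at most $d$. Thus
\begin{equation}
\Pi_p=\sum_rt_r\big[d-G(r)\cos pr\big]\leq\Pi_0+\eps_pd\,.
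\end{equation}
To bound $\Pi_0$ we use an identity for complex numbers $\zeta,\zeta'$,
\begin{equation}
|\zeta^2-\zeta'^2|^2=4\re\big[\big(|\zeta|^2\bar\zeta-|\zeta'|^2\bar\zeta'\big)(\zeta-\zeta')\big]-2\big(|\zeta|^2-|\zeta'|^2\big)^2-|\zeta-\zeta'|^4\,.
\end{equation}
Replace $\zeta,\zeta'$ by $a_j,a_k$ in normal order. Then $|\zeta-\zeta'|^4$ becomes a positive operator, and $(|\zeta|^2-|\zeta'|^2)^2$ becomes $(\nu_j-\nu_k)^2-\nu_j-\nu_k$. Consequently,
\begin{equation}
\av{(a_j^2-a_k^2)^\dagger(a_j^2-a_k^2)}\leq4\re\av{(a_j^{\dagger2}a_j-a_k^{\dagger2}a_k)(a_j-a_k)}+4\rho\,.
\end{equation}
Multiplying by $t_{j-k}/L$ and summing over unordered pairs gives $\Pi_0\leq4R+2\rho\bar\eps$. Using $2R\leq g\rho+2|R'|$ and Eq.~\eqref{zR} in Eq.~\eqref{Mexact}, we obtain $M_p\leq\eps_p\kappa+14g\rho+24\Lambda\rho$. This proves Eq.~\eqref{Mp} for $\tilde\eps_p=\eps_p$.

\section{Moments for extended interactions}\label{app:general}

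We prove Eq.~\eqref{genmom}. Let $\varphi_j=\sum_kw_{jk}(\nu_k-\rho)$. From $\av W\leq E_N+\delta$, Eq.~\eqref{trial} and $\delta\leq UN$ we get
\begin{equation}
\sum_{j,k}w_{jk}\av{(\nu_j-\rho)(\nu_k-\rho)}\leq w_0N+2\delta/U\leq3N\,.
\end{equation}
Since $\alpha\leq w\leq1$ as a matrix, this implies $\av{\varphi_j^2}\leq3\rho$ and $v\leq3\rho/\alpha$. In particular $\av{\nu_j^2}\leq2\rho^2$.

With $Y_j=\varphi_ja_j$ we have $\Lv a_p=(\eps_p+g)a_p+UY_p$, and
\begin{align}
[Y_j,a_k^\dagger]&=\delta_{jk}\varphi_j+w_{jk}a_k^\dagger a_j\,,\\
[Y_j,Y_k^\dagger]&=\delta_{jk}\varphi_j^2+w_{jk}\big(\varphi_ja_k^\dagger a_j+a_k^\dagger a_j\varphi_k-w_{jk}a_k^\dagger a_j\big)\,.
\end{align}
The first line gives
\begin{equation}
\xi_p\equiv(Y_p|a_p)=\frac1L\sum_q\hat w_{p-q}\,n_q\in[\alpha\rho,\rho]\,,\qquad \omega_1=\eps_p+g+U\xi_p\,.
\end{equation}
In the second line we use $\av{a_j^\dagger a_ka_k^\dagger a_j}\leq3\rho^2$ and obtain $|(Y_p|Y_p)|\leq4\rho+6\rho^{3/2}\leq10\rho^{3/2}$. For $\rho\geq400\,\alpha^{-4}$, the quantity $\Delta^2=U^2[\xi_p^2-(Y_p|Y_p)]$ therefore lies between $\alpha^2g^2/2$ and $2g^2$.

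Eq.~\eqref{holder} gives $|R_j|\leq2J\rho^2$. With $\av{\nu_j^3}=y_j+2d_j+\rho$ and $w_0\geq\alpha$, Eq.~\eqref{ybound} yields
\begin{equation}\label{nu3}
U\av{\nu_j^3}\leq CK\rho^2/\alpha\,.
\end{equation}
The third moment is $m_3(\omega_1)=U^2(\Lv\tilde Y_p|\tilde Y_p)+\omega_1\Delta^2$, where
\begin{equation}
\tilde Y_j=\sum_kw_{jk}\,a_k^\dagger a_ka_j-(\rho+\xi_p)\,a_j\,.
\end{equation}
By Wick's theorem, $[[\tilde Y_j,H],\tilde Y_l^\dagger]$ is a sum of normal-ordered terms belonging to a bounded number of contraction patterns. In each pattern the three factors are connected, so there are at least two contractions. Suppose that $r\in\{0,1,2\}$ of the two outer factors are represented by their linear part. The resulting monomial then has degree at most $2-r$ if the middle factor is $T$, and at most $3-r$ if it is $W$.

We sum the absolute values of the coefficients over all site indices except $j$, along a spanning tree of the contractions. The absolute row sums of $h$ and $w$ are at most $J$ and $1$, so the result is at most $CJ\rho^r$ for $T$ and $CU\rho^r$ for $W$. Eqs.~\eqref{holder} and \eqref{nu3} then give
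\begin{equation}
|(\Lv\tilde Y_p|\tilde Y_p)|\leq C\big(J\rho^2+U\av{\nu_j^3}\big)\leq CK\rho^2/\alpha\,,
\end{equation}
which completes the proof of Eq.~\eqref{genmom}.

\section{Moments for nonhomogeneous systems}\label{app:inhom}

We prove Eq.~\eqref{inhmom}. Recall that $K=J+U=\eta g$ with $\eta$ small, which implies $\rho\geq1/\eta$.

\subsubsection*{Chemical potentials}

On $M$ bosons we have $|\av T|\leq JM$ and $2W\geq UM(M/L-1)$. An evenly filled site occupation state gives $E_{M-1}\leq\frac12UL(\rho'^2-\rho'+\frac14)+JL\rho'$. Writing $\av{T+2W}=2E_{M-1}-\av T$ in Eq.~\eqref{muup}, we obtain from Eqs.~\eqref{mulow} and \eqref{muup}
\begin{equation}
UM/L-K\leq\mu_M\leq UM/L+3K\,.
\end{equation}
This contains the last two claims of Eq.~\eqref{inhmom}. By summation it also gives
\begin{equation}\label{EM}
E_M\geq E_N+g(M-N)-3K|M-N|\qquad\text{for all }M\geq0\,.
\end{equation}

\subsubsection*{Local densities}

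Let $\rho_*=\max_j\rho_j$. At a site attaining the maximum, Eq.~\eqref{ph} with $X=a_j$ gives $U(\rho_*^2-\rho_*)-J\rho_*\leq(g+3K)\rho_*$. Hence $\rho_*\leq(1+4\eta)\rho\leq2\rho$.

Now trace out an arbitrary site $j$ and refill it with exactly $k=\lceil\rho\rceil$ bosons. The new state has $N+k-\nu_j$ bosons, with $\nu_j$ distributed as in the ground state. Its kinetic energy differs from the original one by at most $CJ\rho$, and only the interaction at site $j$ has changed. Comparing its energy with Eq.~\eqref{EM} gives
\begin{equation}
\frac U2\av{(\nu_j-\rho-\tfrac12)^2}-\frac U2(k-\rho-\tfrac12)^2\leq CJ\rho+3K\av{|\nu_j-k|}\leq CK\rho\,.
\end{equation}
Thus $\av{(\nu_j-\rho)^2}\leq C\eta\rho^2$ for all $j$. In particular, $|\rho_j-\rho|\leq C\sqrt\eta\,\rho$ and $\av{\nu_j^2}\leq C\rho^2$.

Eqs.~\eqref{ybound} and \eqref{holder} now give $Uy_j\leq gd_j+CK\rho^2$. The second inequality of Eq.~\eqref{ph} with $X=a_j$ gives $Ud_j\geq g\rho_j-CK\rho$. For $Z_j=(\nu_j-\rho)a_j$ it follows that
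\begin{equation}\label{zj}
U\av{Z_j^\dagger Z_j}=Uy_j-2gd_j+g\rho\rho_j\leq\rho\,(g\rho_j-Ud_j)+CK\rho^2\leq CK\rho^2\,.
\end{equation}

\subsubsection*{Moments}

In vector notation, $(\Lv-g)a=ha+UZ$. With the diagonal matrix $Q=(Z|a)=\mathrm{diag}(2\rho_j-\rho)$ we have $m_1=h+UQ$. Hence $g/2\leq m_1\leq Cg$ for small $\eta$. Moreover,
\begin{equation}
m_3=h\,m_1h+U(hS+S^\dagger h)+U^2\big((\Lv-g)Z\,\big|\,Z\big)\,,\qquad S=hQ+U(Z|Z)\,.
\end{equation}
The matrix $(Z|Z)$ is diagonal with entries bounded by $C\rho^2$. The first two terms of $m_3$ therefore have norm at most $CJg^2$.

In the last term, the hopping contributes the expectation value of Eq.~\eqref{dc} with $\lambda=\rho$. By Eq.~\eqref{holder}, its absolute row and column sums are at most $CJ\rho^2$, and so is its norm. The rest is diagonal, since $[Z_j,W]-gZ_j=U(\nu_j-\rho)^2a_j$. With $u=\nu_j-1-\rho$ and $(\nu_j-\rho)^3\leq\nu_j(u+1)^2$, its entries satisfy
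\begin{equation}
U\av{(\nu_j+1)(\nu_j-\rho)^3-\nu_ju^3}\leq U\av{\nu_j(4u^2+5u+2)}\leq7U\av{Z_j^\dagger Z_j}+5U\rho_j\,.
\end{equation}
By Eq.~\eqref{zj} this is at most $CK\rho^2$. Altogether $m_3\leq CKg^2$, as claimed.

\end{document}
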